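# The Greene shapes for which a poset is determined by its P-partition generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every poset of Greene shape $\lambda$ is determined by its $P$-partition generating function if and only if $\lambda$ contains none of $(3,3,1)$, $(2,2,2,2)$ and $(3,2,2,1^5)$. This settles all the shapes left open by Liu and Weselcouch. The third obstruction comes from a new pair of 12-element posets. Up to duality, this pair is contained in every equivalent non-isomorphic pair whose shape was left open.

## 1. Results

For a finite poset $P$, let $K_P=\sum_f\prod_{a\in P}x_{f(a)}$, summed over order-preserving maps $f:P\to\mathbb Z_{>0}$. Write $P\sim Q$ if $K_P=K_Q$.

The *shape* of $P$ is the partition $\lambda$ for which $\lambda_1+\dots+\lambda_k$ is the largest size of a union of $k$ chains. Its conjugate $\lambda'$ records unions of antichains in the same way [3]. Call $\lambda$ *rigid* if $P\sim Q$ implies $P\cong Q$ whenever $P$ has shape $\lambda$.

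McNamara and Ward [7] found the first non-isomorphic pair with $P\sim Q$. Liu and Weselcouch [5] proved that $K_P$ determines the shape, and that:

- shapes with at most two parts, hooks, and the shapes $(h,2,1^k)$ are rigid;
- shapes containing $(3,3,1)$ or $(2,2,2,2)$ are not rigid.

They left open the shapes $(h,2,2,1^k)$. It is also known that $K_P$ distinguishes rooted trees [4] and series-parallel posets [6]. The survey in [1, §3.2] lists no further rigid shapes, and I know of no later result on the open family.

**Theorem 1.** *A partition is rigid if and only if it contains none of*
$$(3,3,1),\qquad(2,2,2,2),\qquad(3,2,2,1^5).$$
*In particular, $(h,2,2,1^k)$ is rigid if and only if $h=2$ or $k\le4$.*

We prove a more precise statement. Start with three minimal elements $p_1,p_2,p_3$. A *block* $\langle ijk\rangle$ consists of four further elements, whose sets of lower elements are
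$$\{p_i\},\quad\{p_i,p_j\},\quad\{p_j,p_k\},\quad\{p_j,p_k\}.$$
Attach the blocks $\langle123\rangle$ and $\langle231\rangle$. Obtain $\mathcal E_1$ by adding an element $t$ that covers exactly the first block. Obtain $\mathcal E_2$ by letting $t$ cover exactly the second block instead.

**Theorem 2.**

(a) *The posets $\mathcal E_1,\mathcal E_2$ are non-isomorphic, have shape $(3,2,2,1^5)$, and satisfy $\mathcal E_1\sim\mathcal E_2$.*

(b) *Suppose $P\sim Q$, $P\not\cong Q$, and their shape satisfies $\lambda_2\le2$ and $\lambda_4\le1$. Then $\lambda\supseteq(3,2,2,1^5)$. After possibly interchanging $P,Q$ and dualizing both, $P$ contains $\mathcal E_1$ and $Q$ contains $\mathcal E_2$ as induced subposets.*

*Proof of Theorem 1 from Theorem 2.* A partition containing none of the three shapes either has at most two parts, or satisfies $\lambda_2\le2$ and $\lambda_4\le1$. It is rigid by [5, Theorem 4.6] in the first case and by Theorem 2(b) in the second.

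For the converse, by [5, Theorem 5.5] it remains to treat $(h,2,2,1^k)$ with $h\ge3$ and $k\ge5$. Put a chain of $h-3$ elements on top of each $\mathcal E_i$, then add $k-5$ isolated points. The resulting posets have this shape and are equivalent but not isomorphic. ∎

Section 2 proves Theorem 2(a), and the rest of the paper proves Theorem 2(b). Deleting minimal elements and cutting along the highest maximum antichain are techniques from [5, 7]. No computer calculation is used.

## 2. The exceptional pair

A *coloring* is a strictly order-preserving map to $\mathbb Z_{>0}$. An *$N$-coloring* uses only colors at most $N$. Let $F_P$ be the generating function of colorings. A standard linear involution exchanges $K_P$ and $F_P$, so $P\sim Q$ if and only if $F_P=F_Q$. Equivalence is also preserved by duality [7, §3].

Put $X_i=x_i+x_{i+1}+\cdots$. An element that may take any color strictly between $\alpha$ and $\beta$ contributes the factor $X_{\alpha+1}-X_\beta$.

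*Proof of Theorem 2(a).* Both posets split into chains of sizes $(3,2,2,1^5)$ and into antichains of the conjugate sizes $(8,3,1)$. This gives the shape.

In both posets, $p_1,p_2$ are the only elements that form the entire set of elements below some element. The unique element whose lower elements are exactly $p_1,p_2$ is maximal in $\mathcal E_2$ but not in $\mathcal E_1$. So the posets are not isomorphic.

Fix the color $\tau$ of $t$ and the multiset $\alpha_1\le\alpha_2\le\alpha_3<\tau$ of colors of the $p_i$. Put $a_i=X_{\alpha_i+1}-X_\tau$ and $b_i=X_{\alpha_i+1}$. Assign these colors to the $p_i$ in each of the orders $123,132,213,231,312,321$. Ties cause the same overcount in both posets. The two blocks of $\mathcal E_1$ contribute
$$S(a,b)=a_3^2b_3^2\left(a_1a_2b_2b_3+a_1a_3b_2^2+a_2^2b_1b_3+a_2^2b_1b_2+a_2a_3b_2^2+a_2^2b_2^2\right),$$
and those of $\mathcal E_2$ contribute $S(b,a)$. The difference is
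$$a_2b_2a_3^2b_3^2\left[(a_1b_3-a_3b_1)+(a_2b_1-a_1b_2)+(a_3b_2-a_2b_3)\right].$$
It vanishes because $a_ib_j-a_jb_i=X_\tau(a_i-a_j)$. ∎

## 3. Invariants

Let $h=\operatorname{ht}P$ be the size of a longest chain and $w$ the width. We use the following notation.

- $U(a)$ and $D(a)$ are the sets of elements strictly above and strictly below $a$. Elements with the same $U$ and $D$ are *twins*.
- $L$ is the set of minimal elements, and $P'=P\setminus L$.
- $d_0(a)=|D(a)\cap L|$ and $d_1(a)=|D(a)\setminus L|$.
- For $c\in L$, $N(c)=\{a:D(a)=\{c\}\}$.
- The *range* $[l(a),r(a)]$ records the least and greatest color of $a$ in an $h$-coloring. The element is *tight* if $l(a)=r(a)$, that is, if it lies on a longest chain.
- The *$r$-content* of a set is the multiset of its values of $r$.

When passing to $P'$ we keep the numbering of colors, so its colors run from $2$ to $h$.

There is a unique highest antichain $A$ of size $w$ [5, Lemma 4.10]. Let $B^-$ and $B^+$ be the parts of $P$ strictly below and strictly above it. **Every element of $B^+$ lies above at least two elements of $A$.** Otherwise an exchange would give a higher antichain of size $w$.

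A quantity is *invariant* if it agrees on equivalent posets. Taking coefficients of powers of $x_1$ in $F_P$ shows that $|L|$ and
$$\Sigma_j=\sum_{S\subseteq L,\ |S|=j}F_{P'\cup S}$$
are invariant. In particular $F_{P'}$ is invariant. By iteration and duality, so are $F_{\{l\ge i\}}$, $F_{\{r\le j\}}$ and the multiset of ranges [5, §3.2].

**Lemma 3.** *The following are invariant.*

(a) *The multiset of triples $(r(b),d_1(b),d_0(b))$ for $b\in P'$.*

(b) *The multiset of pairs $(|U(a)|,|D(b)|)$ for $a\le b$, and the multiset of $|U(a)|$ for $a\in L$.*

(c) *The $r$-content of $N(c)$, if $c$ is the only tight minimal element. Also, without that hypothesis, the $r$-content of $N(c)$ for a suitable $c\in L$ maximizing $|N(c)|$.*

(d) *Whether some $c\in L$ lies below all of $P'$, and if so, $F_{P-c}$.*

(e) *$F_{B^-}$ and $F_{B^+}$.*

*Proof.* By [5, Lemma 3.2], the indicator of having exactly $i$ maximal elements is a linear function of $F_P$, and likewise for minimal elements. Apply these functions to the coproduct $\sum_I F_I\otimes F_{P\setminus I}$, where $I$ runs over ideals, and to its iterate. It follows that the numbers of principal ideals, of principal filters, and of disjoint pairs consisting of one of each, counted by size, are linear in $F_P$.

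(a) Count principal ideals in $\sum_j s^j\Sigma_j$ and discard the known contribution of $L$. This gives
$$\sum_{b\in P'}t^{d_1(b)}(1+st)^{d_0(b)}(1+s)^{|L|-d_0(b)},$$
which determines the pairs $(d_1,d_0)$. Now apply this to each ideal $\{r\le j\}$.

(b) The principal filter of $a$ and the principal ideal of $b$ are disjoint exactly when $a\not\le b$. Subtracting from all pairs gives the first claim. For the second, compare the principal filters of $P$ and $P'$.

(c) Use $N$ colors. Take the coefficient of $x_1^1$, then the coefficient of the highest power of $x_2$. If $N=h$ and $c$ is the only tight minimal element, the result is $F_{P'\setminus N(c)}(x_3,\dots,x_N)$. If $N=h+1$, it is the sum of these polynomials over all $c$ maximizing $|N(c)|$.

Order monomials lexicographically with $x_N>x_{N-1}>\cdots$. The leading monomial of each summand is $\prod_b x_{r(b)+N-h}$, over $b\in P'\setminus N(c)$. So the overall leading monomial gives the required $r$-content.

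(d) Existence of $c$ is invariant by (b). For $S\subseteq L-c$,
$$F_{P'\cup S\cup\{c\}}=\sum_m x_m\sum_{S_0\subseteq S}(x_1+\dots+x_m)^{|S\setminus S_0|}F_{P'\cup S_0}(x_{m+1},\dots).$$
By induction on $j$, the sums $\Sigma_j$ therefore determine their subsums over $S\subseteq L-c$. The last of these subsums is $F_{P-c}$.

(e) Fix a color greater than $|P|$. Among colorings that use it $w$ times, keep those with the most elements of smaller color. These give $F_{B^-}F_{B^+}$ in disjoint sets of variables. Both factors have leading coefficient $1$, so both are determined. ∎

## 4. Adding minimal elements to a hook

For a multiset $M$ of pairs $(l,r)$ and independent indeterminates $X_*,X_l,Y_r$, put
$$\xi^M=\prod_{(l,r)\in M}\frac{X_*-Y_r}{X_l-Y_r}.$$

**Lemma 4.** *Suppose $\sum_{i=1}^k\xi^{M_i}=\sum_{i=1}^{k'}\xi^{M_i'}$. Then $k=k'$. If $k\le2$, or if only one value of $l$ occurs, then the $M_i$ and the $M_i'$ agree up to order.*

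*Proof.* Each factor equals $(1+s_lz_r)^{-1}$, where $s_l=X_l-X_*$ and $z_r=1/(X_*-Y_r)$ are independent. Constant terms give $k=k'$. If only one $l$ occurs, the distinct factors are algebraically independent, and the claim follows.

In general, the coefficients of $s_lz_r$ show that the multiset unions of the $M_i$ and of the $M_i'$ agree. This settles $k=1$. For $k=2$, the two summands have the same sum and the same product on both sides, so they agree up to order. ∎

For $j\ge1$ and a multiset $M$ of pairs with $1\le l\le j<r$, put
$$G_{j,M}=\sum_{i=1}^j x_i\prod_{(l,r)\in M,\ l\le i}\frac{X_{i+1}-X_{r+1}}{X_l-X_{r+1}}.$$

**Lemma 5.** *If a finite linear combination $\sum\gamma_{j,M}G_{j,M}$ vanishes, then $\Theta_j=\sum_M\gamma_{j,M}\xi^M$ vanishes for every $j$.*

*Proof.* Treat the $X_i$ as independent, with $x_i=X_i-X_{i+1}$. In $\Theta_j$ put $X_*=X_{j+1}$ and $Y_r=X_{r+1}$. The $i$th term of $\sum_M\gamma_{j,M}G_{j,M}$ is $x_i$ times the specialization of $\Theta_j$ in which $X_{i+2},\dots,X_{j+1}$ are set equal to $X_{i+1}$. So indices $j$ with $\Theta_j=0$ can be discarded.

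Suppose some index remains, and let $j$ be the largest. Then $x_j\Theta_j$ is a polynomial of positive degree in $X_{j+1}$. Every other term stays bounded as $X_{j+1}\to\infty$, a contradiction. ∎

A *hook* is a poset with a longest chain $c_1<\dots<c_h$ and an index $v$ such that deleting the *links* $c_i$, $i\ne v$, leaves an antichain. Call the elements of this antichain *spokes*. A spoke $b$ satisfies
$$l(b)\le v\le r(b),\qquad D(b)=\{c_i:i<l(b)\},\qquad U(b)=\{c_i:i>r(b)\}.$$
So a hook is determined by its ranges. Its elements of a given range are twins and form a *class*.

The *content* of a filter $U$ of a hook $R$ is its multiset of ranges. Let $R+U$ be $R$ with a new minimal element $p$ whose up-set is $U$. Up to isomorphism, it depends only on the content of $U$. Put $r(U)=\min_{b\in U}r(b)-1$.

**Lemma 6.** *Let $U_1,\dots,U_k$ and $U_1^*,\dots,U_k^*$ be nonempty filters of a hook $R$, with $k\le3$. If $k=3$, assume that each list has a member with $r(U)=0$. Suppose the two lists have the same total content and*
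$$\sum_iF_{R+U_i}=\sum_iF_{R+U_i^*}.$$
*Then, after renumbering, $U_i$ and $U_i^*$ have the same content for every $i$.*

*Proof.* Let $j=r(U)$, and let $M$ consist of the ranges of those $b\in U$ with $l(b)\le j$. With $h$ colors, $F_{R+U}/F_R$ equals $G_{j,M}$, or $0$ if $j=0$. By Lemmas 4 and 5, we may assume that $U_i$ and $U_i^*$ have the same $(j,M)$.

The pair $(j,M)$ determines the content of the filter $\bar U=U\cup\{b:l(b)>j\}$. An element $b'\in U$ with $r(b')=j+1$ lies below every element with $l\ge j+2$. So all elements of $\bar U\setminus U$ have $l=j+1$.

Equality of total contents now shows that $U_i$ and $U_i^*$ have the same content whenever their value of $j$ occurs only once in the list. Cancel those terms. All remaining filters share one value of $j$.

Now use $h+1$ colors. A coloring $f$ of $R+U$ that is not a coloring of $R+\bar U$ has $f(p)=f(b)=j+1$ for some $b\in\bar U\setminus U$. It also has $f(b')=j+2$. This forces the color of every link:

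- $f(c_i)=i$ for $i\le j$;
- $f(c_i)=i+1$ for $i\ge j+2$;
- $c_{j+1}=b'$ if $j+1<v$, and $c_{j+1}=b$ if $j+1>v$.

Let $W(U)$ enumerate all colorings of $R+U$ with these colors on $p$ and the links. Then $F_{R+U}-F_{R+\bar U}=W(U)-W(\bar U)$, so $\sum W(U_i)=\sum W(U_i^*)$.

If $j+1>v$ and $c_{j+1}\in U$, then $W(U)=0$. Otherwise
$$W(U)=W_0\prod_{\substack{\text{spokes }b\in U\\ l(b)\le j+1}}\frac{X_{j+2}-X_{r(b)+2}}{X_{l(b)}-X_{r(b)+2}},$$
where $W_0\ne0$ is independent of $U$. Lemma 4 applies, because three terms can remain only when $j=0$.

If $j+1\le v$, it gives the contents directly. If $j+1>v$, it tells us which of the known multisets $M$ belong to filters omitting $c_{j+1}$. This again gives the contents. ∎

## 5. Structure of a minimal counterexample

Let $P,Q$ be a counterexample to Theorem 2(b) of least size. Deleting a minimal or maximal element gives a shape contained in the original one [2, Theorem 2.2]. Hence:

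**(M)** Equivalent proper ideals, or equivalent proper filters, of $P$ and $Q$ are isomorphic.

In particular $P'\cong Q'$, and the posets $B^\pm$ agree up to isomorphism. We use the same symbols for corresponding objects in $P$ and $Q$.

Put $\nu=\lambda_2'$. If $\nu\le1$, both posets are hooks, so they are isomorphic. Thus $\nu\in\{2,3\}$ and $|P|=h+w+\nu-2$. Fix a longest chain $c_1<\dots<c_h$ in each poset.

### Frames

A *frame* is a pair $u<v$ such that some $h$-coloring uses every color other than $u,v$ exactly once. The set of frames is invariant.

A frame exists. Let $H$ be a union of two antichains with $w+\nu$ elements. The longest chain must contain all $h-2$ other elements and meet $H$ in two elements $c_u<c_v$. Color each $c_i$ by $i$, the minimal elements of $H$ by $u$, and the rest of $H$ by $v$.

Given a frame, call the $c_i$ with $i\ne u,v$ *links*, and let $H$ be the set of the other $w+\nu$ elements. An element of $H$ is:

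- a *source* if it lies below another element of $H$;
- a *sink* if it lies above another element of $H$;
- *free* otherwise.

A sink or free element $b$ has $r(b)\ge v$ and $U(b)=\{c_i:i>r(b)\}$. The dual statement holds for sources and free elements.

The link $c_i$ is the only element of range $[i,i]$. So **isomorphisms between posets with a common frame preserve each link**, and hence preserve sources and sinks. If $u\ge2$, the frame persists in every filter between $P'$ and $P-c_1$.

Frames can be moved as follows.

**(R)** If $m>u$ and no sink other than $c_v$ is comparable with the link $c_m$, then $(u,m)$ is a frame.

Indeed, give those sinks color $m$, give all sources and free elements color $u$, and give each $c_i$ color $i$.

### Three types

Consider the following invariant conditions.

- **Type I:** some frame has $\operatorname{ht}B^-=v-1$ and $|B^+|=h-v$.
- **Type II:** some frame has $\operatorname{ht}B^-=v-1$ and $|B^+|=h-v+1$.
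- **Type III:** for a frame with $v-u$ least and some $u<m<v$, we have $\operatorname{ht}B^-=m-1$ and $\operatorname{ht}B^+=h-m$.

**Lemma 7.** *Either $P$ or its dual has one of these types. If $B^+$ is a chain, possibly empty, then $P$ itself does.*

*Proof.* Take a frame with $v-u$ least. By (R) and its dual, every link $c_m$ with $u<m<v$ lies below a sink $y\ne c_v$ and above a source $p\ne c_u$. If such a link belongs to $A$, then $|B^-|+|B^+|\le h+1$ gives
$$B^-=\{c_1,\dots,c_{m-1},p\},\qquad B^+=\{c_{m+1},\dots,c_h,y\},\qquad p<c_m<y.\tag{1}$$
This is type III. Assume from now on that this happens neither for $P$ nor for its dual.

No link $c_m$ with $m<u$ belongs to $A$, since $c_u$ would then lie above only one element of $A$. So either $A\subseteq H$, or $A$ contains a link $c_m$ with $m>v$. In the first case $|H\setminus A|\le3$. In the second, $|H\setminus A|\le4$ and $c_v\in B^-$.

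Thus if $B^+$ contains two sinks, $B^-$ contains at most one source. The set $B^+$ of the dual is a subset of $B^-$. After dualizing if necessary, we may therefore assume that $B^+$ contains at most one sink. No dualization is needed if $B^+$ is a chain. Note that every element of $B^+\cap H$ is a sink.

Suppose $c_m\in A$ with $m>v$. A sink $b\ne c_v$ below $c_m$ would give the larger antichain $(A-c_m)\cup\{b,c_v\}$. So $(u,m)$ is a frame by (R), and it has type I or II.

Suppose $A\subseteq H$. All links with index below $v$ lie in $B^-$, since otherwise $B^+$ contains two sinks. We are done if $\operatorname{ht}B^-=v-1$.

Otherwise $c_u\in A$, so $v=u+1$ and $B^+=\{c_{u+1},\dots,c_h\}$. Now $B^-$ has height $u-1$ and contains $\nu-1\ge1$ sources. Hence $u\ge2$, and none of these sources lies above $c_{u-1}$. Coloring them $u-1$ and coloring $A$ by $u$ gives a frame $(u-1,u)$ of type I. ∎

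Orient the pair so that it has one of the three types and so that $B^+$ is a chain if either orientation allows this. Then:

**(O)** If $B^+$ is not a chain, the elements below any antichain of size $w$ do not form a chain.

In types I and II, put $T=\{c_{v+1},\dots,c_h\}$. Since $c_v\notin B^-$, we have $T\subseteq B^+$. A longest chain $b_1<\dots<b_{v-1}$ of $B^-$ then has frame colors $1,\dots,v-1$, so it contains all the other links. Hence $A\subseteq H$, and:

- in type I, $B^+=T$, and $B^-$ consists of its links and $\nu$ sources;
- in type II, $B^+=T\cup\{y\}$ for a sink $y$, and $B^-$ consists of its links and $\nu-1$ sources.

In both types, let $k$ be the number of minimal elements of $B^-$.

### Two more invariants

If $u=1$, then $P'$ is a hook. Its spokes have $r\ge v$ and $d_1=l-2\le v-2$. Its links have $r<v$ or $d_1\ge v-1$. Lemma 3(a) therefore gives:

**(H)** If $u=1$, the multiset of values of $d_0$ on each class of $P'$ is invariant. So is the total content of the filters $U(a)$, $a\in L$.

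**Lemma 8.** *For a fixed frame, the following are invariant: the number of sources, the number of minimal sources, and the multiset of pairs*
$$\bigl(r(a),\ r\text{-content of the sinks above }a\bigr),\qquad a\in L,\ r(a)\ge v.$$
*In particular, the multiset of up-sets of the free minimal elements is invariant.*

*Proof.* The number of sources is the least multiplicity of color $u$ in a coloring witnessing the frame.

Consider the $h$-colorings that use each color $i<v$, $i\ne u$, once. Sinks have colors at least $v$. Every source or free element has color $u$ or a color at least $v$.

In the part of highest degree in $x_u$, all sources and free elements have color $u$. In the part of degree one less, exactly one of them, $a$, does not. The ratio of the second part to the first, multiplied by $x_u$, is
$$\sum_a\sum_{i=v}^{r(a)}x_i\prod_{\text{sinks }b>a}\frac{X_{i+1}-X_{r(b)+1}}{X_v-X_{r(b)+1}}.$$
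Lemmas 4 and 5, with indices starting at $v$, recover the stated pairs over all sources and free elements with $r(a)\ge v$.

If $u=1$, all sources and free elements are minimal, and we are done. If $u\ge2$, the sources of $P'$ are the nonminimal sources of $P$. Subtracting their data gives the data of the minimal sources. The remaining minimal elements with $r\ge v$ are free, and the multiset of ranges accounts for them. ∎

## 6. Type III is impossible

The height conditions force $c_m\in A$, so (1) holds in both posets. Elements of $A-c_m$ lie in $H$, so none is both above $p$ and below $y$.

Let $a\in A$. If $a\not>p$, then $l(a)$ determines $D(a)$. If $a\not<y$, then $r(a)$ determines $U(a)$. Thus $P$ is determined by $B^\pm$, the multiset of all ranges, the multiset
$$\mathcal D=\{(D(a),r(a)):a\in A,\ a>p\},$$
and the dual multiset for $y$. We show that $\mathcal D$ agrees in $P$ and $Q$.

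The value $l(p)$ is determined by $B^-$. Work in the filter $\{l\ge l(p)\}$, computing $d_0$, $d_1$ and $N$ there. Put $c=c_{l(p)}$. The nonminimal elements of this filter that belong to $A$ are exactly those with $r\ge m$ and $d_1<m-l(p)$.

Among them, those with $d_0=2$ lie above both $p$ and $c$, and $d_1$ determines their down-sets. Lemma 3(a) gives their contribution to $\mathcal D$.

The remaining contribution comes from $N(p)$. The set $N(p)\cup N(c)$ consists of all elements with $(d_1,d_0)=(0,1)$, so its $r$-content is invariant.

If $p$ is not tight, Lemma 3(c) gives the $r$-content of $N(c)$, and hence that of $N(p)$. If $p$ is tight, then $c=c_u$, and $p,c$ play interchangeable roles in (1). By the second part of Lemma 3(c), we can name them in each poset so that the $r$-contents agree.

This choice of names does not affect the dual multiset, to which the dual argument applies. Hence $P\cong Q$, a contradiction.

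## 7. Type II is impossible

The poset $B^+$ determines $r(y)$. We identify the two posets $B^+$, matching $y$ with $y$.

Let $Z=A\cap D(y)$. This is the set of sources in $A$, and $|Z|\ge2$. The set $B^-$ contains $k$ minimal sources if $u=1$, and $k-1$ otherwise. So $|Z|$ and $|Z\cap L|$ agree in $P$ and $Q$ by Lemma 8.

**Lemma 9.** *The multiset of up-sets $U(a)\subseteq B^+$, for $a\in A\cap L$, agrees in $P$ and $Q$.*

*Proof.* Lemma 8 handles the free elements. If $r(y)=v$, every $z\in Z$ has up-set $B^+$, and we are done.

Suppose $\rho=r(y)>v$. Then $c_v\in A$ and $B^+$ is not a chain. By (O), $B^-=\{c_1,\dots,c_{v-1},p\}$ for some further source $p$. This source lies below at least two elements of $A$, since otherwise exchanging it into $A$ would contradict (O).

Each $z\in Z$ has $r(z)\ge v$ and lies below exactly one sink. So Lemma 8 gives the values $r(z)$ for $z\in Z\cap L$. It also tells us whether $p$ is a minimal element with $r(p)=\rho-1$.

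We have $U(z)=\{y\}\cup\{c_i:i>r(z)\}$, except that $c_\rho$ may be missing when $r(z)=\rho-1$. It remains to count the exceptional $z\in L$.

If $p$ is minimal with $r(p)=\rho-1$, count the $a\in L$ with $|U(a)|=h-\rho+1$. Otherwise count the $a\in L$ that lie below exactly one element of $\{r\le\rho\}$. Both counts are invariant by Lemma 3(b). In each case the elements counted are exactly the exceptional $z\in L$ and the free minimal elements with $r=\rho-1$. ∎

There are three cases. They are exhaustive because $k\le\nu-1$, and $u=1$ falls under the second.

### Case II(a): $k=1$ and $u\ge2$

The link $c_1$ lies below all of $P'-y$. By Lemma 3(d), $c_1<y$ holds in both posets or in neither.

If it holds in neither, $y$ is minimal in $P'$ and has a known up-set consisting of links. After permuting twins, an isomorphism $P'\to Q'$ preserves $y$. It extends to $P\to Q$ by Lemma 9.

If it holds in both, Lemma 3(d) and (M) give an isomorphism $P-c_1\to Q-c_1$. It preserves the links and the highest maximum antichain $A$, so it preserves $y$. By Lemma 9 we can permute twins so that it preserves $A\cap L$. Since $c_1$ lies below exactly the remaining elements, the isomorphism extends to $P\to Q$.

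### Case II(b): $k=\nu-1$ and $Z\subseteq L$

Color $L$ by $1$, each $b_i$ by $i$, and the rest of $A\cup\{y\}$ by $v$. This shows that we may take $u=1$. Then $P'$ is a hook and $y$ is a spoke.

The pair $(d_1(y),d_0(y))$ is invariant. Indeed, an element with $d_1\le v-2$ and $d_0\ge3$ must be $y$. If there is no such element, then $D(y)=Z$ and the pair is $(0,2)$. So we can identify $P'$ with $Q'$, matching $y$ with $y$.

Let $p_1,\dots,p_k$ be the minimal elements of $B^-$. By Lemma 9, we can cancel the contributions of $A\cap L$ from $\Sigma_1$ and from the total content in (H). Lemma 6 then lets us assume that each $U(p_i)$ has the same content in both posets.

The number $d_0(y)-|Z|$ of the $p_i$ below $y$ also agrees. By (H), in every class the same number of elements lies above exactly any given subset of the $p_i$.

So $P\cong Q$ unless, after permuting twins, the posets differ only as follows. Here $k=2$, there is a spoke $a\in A$ in the class of $y$, and
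$$p_1<y,\ p_2<a\ \text{ in }P,\qquad\qquad p_2<y,\ p_1<a\ \text{ in }Q.$$
There are no other relations between $\{p_1,p_2\}$ and $\{y,a\}$.

Color everything except $y$ and $a$. Suppose the $p_i$ receive colors $1$ and $\beta$, the largest color on $Z$ is $\mu$, and the links allow $y,a$ colors up to $\rho>\max(\mu,\beta)$. No link lies below $y$ or $a$, since $b_1$ does not lie below both. If $y$ lies above the $p_i$ of color $1$, the number of extensions is the left side of
$$(\rho-\mu)(\rho-\beta)\ \le\ (\rho-1)\bigl(\rho-\max(\mu,\beta)\bigr).\tag{2}$$
Otherwise it is the right side. The inequality is strict when $\mu=\beta=2$.

*Suppose $p_1,p_2$ are not both tight.* Then $r(y)\ge3$, so no element of $Z$ is tight. Hence exactly one $p_i$ is tight, and by symmetry we take it to be $p_1$. There is an $h$-coloring with $p_2$ and all of $Z$ colored $2$. By (2), $Q$ has more $h$-colorings than $P$, a contradiction.

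*Suppose both are tight.* Use $h+1$ colors. Colorings with $f(p_1)=f(p_2)$ are common to the two posets. In all others, the $p_i$ have colors $1$ and $2$, and each link $c_i$ has color $i+1$. Put
$$\phi_i=\prod_{b\in N(p_i)\setminus\{a\}}\frac{X_2-X_{r(b)+2}}{X_3-X_{r(b)+2}}.$$
Let $\Gamma_j$ enumerate the colorings of $Z\cup\{y,a\}$ when $y$ lies above the $p_i$ of color $j$. Up to a nonzero factor,
$$F_P-F_Q=(\phi_1-\phi_2)(\Gamma_1-\Gamma_2).$$
By (2), $\Gamma_1\ne\Gamma_2$. So $\phi_1=\phi_2$, and the two sets $N(p_i)\setminus\{a\}$ have the same $r$-content. Exchanging these sets and exchanging $p_1,p_2$ gives $P\cong Q$.

### Case II(c): $k=2$ and $Z\not\subseteq L$

Here $u\ge2$, $b_1=c_1<y$, and $B^-=\{b_1,\dots,b_{v-1},p\}$ with $p$ minimal.

**Step 1: matching $P'$ with $Q'$.** The sources of $P'$ are $b_u$ and the elements of $Z\setminus L$. The latter lie below only one sink, $y$, whereas $b_u$ lies below a sink in $A$. So the comparability graph of $H\setminus L$ identifies $y$ and $b_u$, unless its only edges are $z<y$ and $b_u<a$.

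In that exceptional case, suppose an isomorphism $P'\to Q'$ exchanges the roles of the two edges. Then $l(z)=l(b_u)=u$ and $r(a)=r(y)$. One of the edges is $c_u<c_v$, so $r(a)=r(y)=v$. Also $v=u+1$, since otherwise the link $b_{u+1}$ lies above $b_u$ but not above $z$.

All four elements now have the same relations to the links. Exchanging the two edges is therefore an automorphism of $P'$. So in every case we can identify $P'$ with $Q'$, matching $y$, $b_u$ and the links.

**Step 2: matching $P-p$ with $Q-p$.** We have $U(c_1)=P'\setminus N(p)$. The elements with $(d_1,d_0)=(0,1)$ form $N(p)\cup N(c_1)$. So Lemma 3(a,c) gives the $r$-content of $N(p)$.

The elements of $N(p)$ are minimal in $P'$ and have up-sets in $T$. After permuting twins, $N(p)$ is therefore the same set in both posets. By Lemma 9 we may now write $P-p=Q-p=S$.

**Step 3: the up-set of $p$.** For $b\in P'$, let $\delta(b)$ count the elements of $L-p$ below $b$. Then $d_0(b)=\delta(b)+1$ on $U(p)$, and $d_0(b)=\delta(b)$ elsewhere. Lemma 3(a) thus determines the multiset of triples $(r,d_1,\delta)$ on $U(p)$.

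The set $U(p)\cap B^-$ is determined by $B^-$, and $U(p)\cap Z=\varnothing$. Elements of $(A\cap P')\setminus Z$ with equal triples are twins in $S$. The elements of $T$ have distinct triples. These differ from the triples on $A$, because $d_1\ge v-1$ on $T$ and $d_1\le v-2$ on $A$.

Hence $P\cong Q$ unless $p<y$ holds in only one poset, say $P$. After permuting twins, we then have
$$U_Q(p)=(U_P(p)-y)\cup\{q\},$$
where $q\in(A\setminus Z)\cup T$ has the same triple as $y$.

*Suppose $q\in T$.* Then $q=c_\rho$, where $\rho=r(y)>v$. Every $h$-coloring of $P$ is one of $Q$, since $f(p)<f(y)\le\rho=f(q)$.

Every link or sink with $r<\rho$ lies below $q$, and $q\notin U_P(p)$. So all elements of $U_Q(p)$ have $r\ge\rho$. In a frame coloring of $Q$, recolor $p$ by $v$ and each $b>p$ by $r(b)$. This is a coloring of $Q$ with $f(p)=f(y)$, so it is not a coloring of $P$. Thus $Q$ has more $h$-colorings, a contradiction.

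*Suppose $q\in A\setminus Z$.* Let $d=|D_S(y)|=|D_S(q)|$. All values $|U(a)|$ agree in $P$ and $Q$. The values $|D(b)|$ differ only at $y$ and $q$, where $d$ and $d+1$ are exchanged. Lemma 3(b) therefore gives the multiset equality
$$\{|U(a)|:a\le_S y\}=\{|U(a)|:a\le_S q\}.$$

Now $D_S(q)=\{b_1,\dots,b_d\}$, and $b_i$ is tight for $i\le v-2$. So at least $d-1$ entries on the right exceed $h-v+1$. On the left at most $d-2$ entries do, because $y$ and the at least two elements of $Z$ have up-sets in $B^+$. This is a contradiction.

## 8. Type I forces the exceptional pair

Here $A\cap L$ consists of free elements, whose up-sets agree by Lemma 8.

### Case I(a): $k=1$

Then $u\ge2$ and $c_1$ lies below all of $P'$. Any isomorphism $P'\to Q'$ extends to $P\to Q$.

### Case I(b): $k=2$ and $\nu=3$

Again $u\ge2$. The minimal elements of $B^-$ are $c_1$ and one source $p$. Write $p^*$ for the corresponding source of $Q$.

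Exactly as in Step 2 above, $U(c_1)=P'\setminus N(p)$ and the $r$-content of $N(p)$ is invariant. Hence $P'\cup\{c_1\}\cong Q'\cup\{c_1\}$. Cancel this term and the terms of the free elements from $\Sigma_1$. By (M), there is an isomorphism
$$\theta:P'\cup\{p\}\longrightarrow S=Q'\cup\{p^*\}.$$

We claim that we can arrange $\theta(p)=p^*$. Otherwise, let the three sources of $S$ be $p^*$, $\tilde p=\theta(p)$ and $q$. There is an isomorphism $S-\tilde p\cong S-p^*$ preserving links and sources. So $\tilde p$ and $p^*$ have the same relations to the links.

Sort the remaining elements of $H\cap S$ by their relations to the links. In each group, count the elements above neither of the two surviving sources, and those above both. Comparing $S-\tilde p$ with $S-p^*$ gives
$$n(\tilde p)=n(p^*),\qquad n(\tilde p,q)=n(p^*,q),$$
where $n$ counts the elements of the group lying above exactly the listed sources. So an automorphism of $S$ exchanges $\tilde p$ and $p^*$, which proves the claim.

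After permuting twins, $\theta$ also maps $N(p)$ to $N(p^*)$. It then extends to $P\to Q$.

### Case I(c): $k=\nu$

Color $L$ by $1$, each $c_i$ by $i$, and $A\setminus L$ by $v$. So we may take $u=1$, and $R=P'=Q'$ is a hook. Let $p_1,\dots,p_\nu$ be the sources. At least one of them is tight.

Cancel the free elements from $\Sigma_1$. By (H) and Lemma 6, we may assume that each $U(p_i)$ has the same content in $P$ and $Q$. If $\nu=2$, (H) also gives the size of $U(p_1)\cap U(p_2)$ in each class of spokes, so $P\cong Q$.

Assume $\nu=3$. A tight source lies below all links and all spokes with $l\ge3$. The same argument therefore matches the two posets on those classes.

On the class of spokes of range $[2,r]$, define:

- $s_i(r)$, the number above $p_i$ and no other source;
- $t_i(r)$, the number above $p_i$;
- $g_i(r)$, the number above exactly the other two sources;
- $n(r)$, the number above at least two sources.

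Regard these as vectors indexed by $r$. Then
$$g_i=s_i-t_i+n.\tag{3}$$
The vectors $t_i$, $n$ and $s_1+s_2+s_3$ agree in the two posets. So $P$ and $Q$ can differ only through the individual vectors $s_i$.

The terms of $\Sigma_2$ that involve a free element agree. Hence so does
$$\Sigma=\sum_{i<j}F_{R\cup\{p_i,p_j\}}.$$

**One tight source.** Suppose only $p_1$ is tight. Lemma 3(c) shows that $s_1$ agrees, so the term of $\Sigma$ for $\{p_2,p_3\}$ agrees.

The other two terms each add one minimal element to the hook $R\cup\{p_1\}$. On its spokes not above $p_1$, the filters $U(p_2)$ and $U(p_3)$ have contents $s_2+g_1$ and $s_3+g_1$. Their total content therefore agrees. Lemma 6 recovers their individual contents, and hence $s_2,s_3$, up to exchanging $p_2$ and $p_3$. Thus $P\cong Q$.

**At least two tight sources.** Suppose $p_1,p_2$ are tight. Put
$$\phi_i=\prod_r(1+x_1z_r)^{s_i(r)}.$$
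First use $h$ colors and put $z_r=1/(x_2+\dots+x_r)$. Then
$$\Sigma=x_1F_R(x_2,\dots,x_h)\left[x_1\phi_3+(x_1+G)(\phi_1+\phi_2)\right],$$
where $G$ is $F_{R\cup\{p_3\}}/F_R$ in the variables $x_2,\dots,x_h$.

If $p_3$ is tight, then $G=0$, and we recover $\phi_1+\phi_2+\phi_3$. Otherwise $G\ne0$. The coefficient of $x_1$ in the bracket is $3+G\sum_r(s_1+s_2)(r)z_r$, so we recover $s_3$ and then $\phi_1+\phi_2$.

The factors $1+x_1z_r$ are algebraically independent. So in both cases the vectors for $Q$ are $s_{\sigma(i)}$, for some permutation $\sigma$ moving only tight indices.

Next use $h+1$ colors. Fix the colors of the links, and put $Y_r=X_{f(c_{r+1})}$, with $Y_h=0$. In the term for $\{p_i,p_j\}$, fix $f(p_i)=\alpha\le f(p_j)=\beta$, and let $m$ be the third index.

One of $p_i,p_j$ is tight. So only the spokes counted by $s_m$ can have color at most $\alpha$. These colorings therefore contribute $V_j\Phi(s_m)$, where
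$$\Phi(s)=\prod_r\left(\frac{X_1-Y_r}{X_{\alpha+1}-Y_r}\right)^{s(r)}$$
and $V_j$ enumerates those in which all of $R$ has colors above $\alpha$. A tight source lies below a spoke of range $[v,v]$, so we need only consider choices that leave room for such a spoke. For those choices the denominators are nonzero.

The factor $V_j$ depends only on the content of $U(p_j)$, and it is independent of $j$ when $\alpha=\beta$. The total contribution is thus $V_1\sum_m\Phi(s_m)$ when $\alpha=\beta$, and
$$\sum_jV_j\Bigl(\sum_m\Phi(s_m)-\Phi(s_j)\Bigr)$$
when $\alpha<\beta$.

Only the terms $V_j\Phi(s_j)$ with $p_j$ tight and $\alpha<\beta$ can differ between $P$ and $Q$. For such a term to be nonzero, we need $\alpha=1$, $\beta=2$, and $f(c_i)=i+1$ for every link. Consequently
$$\sum_j(\phi_j-\phi_{\sigma(j)})\psi_j=0,\qquad \psi_j=\prod_r(1-x_2z_r)^{t_j(r)},\tag{4}$$
where now $z_r=1/(x_2+\dots+x_{r+1})$. The quantities $x_1,x_2,z_v,\dots,z_h$ are algebraically independent.

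**Solving (4).** Since $P\not\cong Q$, the multisets $\{(s_j,t_j)\}$ and $\{(s_{\sigma(j)},t_j)\}$, taken over tight $j$, differ. If $\sigma$ were a transposition $(i\,j)$, equation (4) would read $(\phi_i-\phi_j)(\psi_i-\psi_j)=0$, which makes the multisets equal. So $\sigma$ is a 3-cycle, and we may take $\sigma(j)=j+1$ modulo $3$.

The $s_j$ are pairwise distinct, and so are the $t_j$. Otherwise we could replace $\sigma$ by a transposition without changing the second multiset.

Divide the $\phi_j$ by their greatest common divisor, and likewise the $\psi_j$. Equation (4) says
$$\sum_j(\psi_j-\psi_{j-1})\phi_j=0.$$
Its coefficients are nonzero and free of $x_1$. So a factor common to two of the $\phi_j$ divides the third. The $\phi_j$ therefore now involve disjoint sets of the variables $z_r$.

Write $\phi_j=1+a_jx_1+a_j'x_1^2+\cdots$. The three vectors $(1,a_j,a_j')$ are linearly dependent, so
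$$\sum_ja_j'(a_{j+1}-a_{j+2})=0.$$
Only the $j$th summand can be quadratic in the variables of $\phi_j$, and $a_{j+1}\ne a_{j+2}$. Hence $a_j'=0$. Thus $\phi_j=1+a_jx_1$, where $a_1,a_2,a_3$ are distinct members of $\{0,z_v,\dots,z_h\}$.

In the same way, $\psi_j=1-b_jx_2$ for distinct members $b_j$ of that set. Equation (4) becomes
$$(a_1-a_2)(b_1-b_3)=(a_3-a_2)(b_2-b_3).$$
By unique factorization,
$$(b_2-b_3,\ b_1-b_3)=\pm(a_1-a_2,\ a_3-a_2).$$
The minus sign would give $a_1=b_3=a_3$. So the sign is plus, and $b_j=a_{j-1}$ for every $j$.

Restoring the common factors gives
$$s_j=s_0+e_j,\qquad t_j=t_0+e_{j-1},$$
where $s_0\ge0$ and the $e_j$ are distinct, each being a unit vector or zero. Put $g_0=s_0-t_0+n$. By (3),
$$g_j=g_0+e_j-e_{j-1}\ \text{ in }P,\qquad g_j=g_0+e_{j+1}-e_{j-1}\ \text{ in }Q.$$

All these vectors are nonnegative. So if $e_i\ne0$, then $g_0$ is at least $1$ in the coordinate of $e_i$. The corresponding class of spokes therefore contains a block $\langle i,i+1,i+2\rangle$ in $P$ and a block $\langle i+2,i+1,i\rangle$ in $Q$.

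After a cyclic renumbering, $e_1$ and $e_2$ are nonzero. Their two classes contain the blocks $\langle123\rangle,\langle231\rangle$ in $P$, and $\langle321\rangle,\langle132\rangle$ in $Q$. Exchanging the names $p_2,p_3$ in $Q$ turns the latter into $\langle231\rangle,\langle123\rangle$.

Let $r$ be the smaller of the values of $r$ on these two classes. The link $c_{r+1}$ lies above that class and is incomparable with the other. Together with the three sources and the two blocks, it induces $\mathcal E_1$ in one poset and $\mathcal E_2$ in the other.

Finally $\nu=3$, $w\ge8$ and $h\ge3$, so $\lambda\supseteq(3,2,2,1^5)$. Thus $P,Q$ satisfy the conclusion of Theorem 2(b), contrary to their choice. This completes the proof. ∎
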